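\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\diam}{diam}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\rips}{\mathcal{VR}}
\newcommand*{\Eu}[1]{\underline{E}#1}

\title[Equivariant retractions and universal spaces]
      {Equivariant retractions onto Vietoris--Rips complexes
       \& universal spaces for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Varisco and Zaremsky that
Vietoris--Rips complexes provide finite universal spaces for proper actions
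for asymptotically CAT(0) groups. In place of Morse theory, we write down an
equivariant retraction of the full simplex on an orbit onto its
Vietoris--Rips complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a discrete group. A $G$-CW complex is a \emph{universal space for
proper actions}, or a model for $\Eu{G}$, if its point stabilizers are finite
and every finite subgroup of $G$ has a contractible (in particular nonempty)
fixed point set. Here a $G$-CW complex is a CW complex on which $G$ acts by
permuting the cells, so that an element preserving a cell fixes it pointwise.
It is \emph{finite} if its cells fall into finitely many orbits. See
\cite{L} for background.

Finite models exist for hyperbolic groups, by Meintrup and Schick~\cite{MS},
and for CAT(0) groups, as a consequence of work of Ontaneda~\cite{O}. Both
classes are contained in Kar's class of asymptotically CAT(0)
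groups~\cite{K}, whose definition we recall below. The purpose of this note is
to give an elementary proof of the following result.

\begin{theorem}[Varisco--Zaremsky \cite{VZ}]
\label{main-intro}
Every asymptotically CAT(0) group $G$ has a finite model for $\Eu{G}$.
\end{theorem}

We prove it in the precise form of \cite[Theorem~3.5]{VZ}: the model is the
Vietoris--Rips complex $\rips_t(G\cdot x_0)$, for any orbit and any large
enough~$t$ (Theorem~\ref{main-precise}). The bound on $t$ is no worse than the
one obtained there.

The proof in \cite{VZ} develops an equivariant Bestvina--Brady Morse theory,
builds a Morse function out of diameter and cardinality, and contracts the
descending links in two separate cases. This shows that $\rips_t(G\cdot x_0)$
is $G$-homotopy equivalent to the full simplex on the orbit. Our starting point
is that it suffices to exhibit $\rips_t(G\cdot x_0)$ as an equivariant
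\emph{retract} of that simplex. The fixed point sets are then retracts of
convex sets. A retraction can be written down one scale at a time: at
scale~$D$, send the barycenter of each set of diameter $D$ to the barycenter of
its set of ``centers,'' and extend affinely. The only homotopy that appears in
the proof is a straight line, and no Morse lemma, nerve lemma, gluing lemma, or
Whitehead theorem is needed.

The geometric input is not new. We use the Strong Link Criterion of
Zaremsky~\cite[Section~3]{Z1}, who deduced nonequivariant contractibility from
it by Morse theory, and we verify it by the midpoint estimate used in
\cite{Z1,VZ}. The criterion is a metric form of edge domination in flag
complexes~\cite{BP}. That the full simplex on $G$ is a model for $\Eu{G}$ goes
back to Abels~\cite{A}. Barycenters of invariant sets of vertices are a
familiar way to make a retraction equivariant, see for example~\cite{HOP}, and
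sets of centers appear, together with Morse theory and the nerve lemma,
in~\cite{Z2}. Durham, Minsky, and Sisto~\cite[Section~4]{DMS} give another
proof of nonequivariant contractibility, which allows roughly geodesic spaces.
What we contribute is the retraction in Section~\ref{RETRACT} and its use in
Section~\ref{RIPS}. It does not replace the equivariant Morse lemma
of~\cite{VZ}, which applies in many other situations.

\medskip

It remains to recall the spaces and groups in question. For a geodesic triangle
$\Delta$, let $d(\Delta)$ be the length of its longest side. For $p\in\Delta$,
let $\overline{p}$ be the corresponding point on a triangle in $\R^2$ with the
same side lengths.

\begin{definition}[asymptotically CAT(0)]
\label{asymp}
A geodesic metric space $X$ is \emph{asymptotically CAT(0)} if, for some
function $\sigma$ with $\sigma(D)/D\to0$ as $D\to\infty$, the inequality
\[
d(p,q)\le d(\overline{p},\overline{q})+\sigma(d(\Delta))
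\]
holds for all geodesic triangles $\Delta$ in $X$ and all $p,q\in\Delta$. A
group is \emph{asymptotically CAT(0)} if it acts properly and cocompactly by
isometries on such a space.
\end{definition}

We quote only one standard fact, which is also the starting point in
\cite{VZ}. If $G$ acts properly and cocompactly by isometries on a geodesic
space $X$, then closed balls in $X$ are compact
\cite[I.8.4(1) and I.3.7]{BH}, and hence for $x_0\in X$
\begin{equation}
\label{proper}
\{\,g\in G\mid d(x_0,g\cdot x_0)\le R\,\}
\quad\text{is finite for every }R\ge0.
\end{equation}

\section{Equivariant retractions}
\label{RETRACT}

Let $V$ be a metric space on which $G$ acts by isometries. We write
$\rips_\infty(V)$ for the full simplex on $V$. Its points are the formal convex
combinations of finitely many points of $V$, and it has the CW topology, so a
map out of it is continuous as soon as it is continuous on each simplex. The
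\emph{Vietoris--Rips complex} $\rips_t(V)$ is the subcomplex formed by the
simplices whose vertex set has diameter at most $t$. Requiring diameter less
than $t$ defines $\rips_{<t}(V)$.

Denote the barycenter of a finite nonempty set $S\subseteq V$ by $b(S)$. The
simplices of the barycentric subdivision are spanned by $b(S_0),\dots,b(S_k)$
for chains $S_0\subsetneq\dots\subsetneq S_k$. (In \cite{VZ} the symbol
$\rips_t(V)$ stands for this subdivision. The underlying $G$-space is the
same.)

Following \cite{Z1}, say that $V$ satisfies the \emph{Strong Link Criterion at
scale $D>0$} if for all $x,y\in V$ with $d(x,y)=D$ there is a $z\in V$ such
that, for all $w\in V$,
\begin{equation}
\label{SLC}
d(w,x)\le D\ \text{ and }\ d(w,y)\le D
\quad\Longrightarrow\quad
d(w,z)<D.
\end{equation}
No equivariance is required of $z$.

\begin{proposition}
\label{one-step}
Suppose that balls in $V$ are finite and that $V$ satisfies the Strong Link
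Criterion at scale $D$. Then there is a $G$-equivariant retraction
\[
\rho_D\colon\rips_D(V)\longrightarrow\rips_{<D}(V).
\]
\end{proposition}

\begin{proof}
For $S\subseteq V$ of diameter exactly $D$, define its sets of neighbors and of
centers by
\begin{align*}
N(S)&=\{\,w\in V\mid d(w,s)\le D\text{ for all }s\in S\,\},\\
Z(S)&=\{\,z\in V\mid d(z,w)<D\text{ for all }w\in N(S)\,\}.
\end{align*}
Applying \eqref{SLC} to two points of $S$ at distance $D$ shows that $Z(S)$ is
nonempty. From $S\subseteq N(S)$ we get $Z(S)\subseteq N(S)$. So $Z(S)$ is
finite, and
\begin{enumerate}[label=(\alph*)]
\item\label{close}
$d(z,w)<D$ for all $z\in Z(S)$ and $w\in S\cup Z(S)$.
\end{enumerate}
Enlarging $S$ can only shrink $N(S)$, so
\begin{enumerate}[label=(\alph*),resume]
\item\label{monotone}
$Z(S)\subseteq Z(T)$ whenever $S\subseteq T$ both have diameter $D$.
\end{enumerate}

Define $\rho_D\colon\rips_D(V)\to\rips_\infty(V)$ on barycenters by
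\[
\rho_D\bigl(b(S)\bigr)=
\begin{cases}
b(S)&\text{if }\diam(S)<D,\\
b(Z(S))&\text{if }\diam(S)=D,
\end{cases}
\]
and extend it affinely over each simplex of the barycentric subdivision. This
map is continuous and restricts to the identity on $\rips_{<D}(V)$. It is
equivariant because $Z(g\cdot S)=g\cdot Z(S)$.

To see that its image lies in $\rips_{<D}(V)$, consider the simplex given by a
chain $S_0\subsetneq\dots\subsetneq S_k$. We may assume that $\diam(S_k)=D$.
Let $S'$ be the largest member of the chain of diameter less than $D$, or the
empty set if there is none. By~\ref{monotone}, the image of our simplex lies in
the simplex with vertex set $S'\cup Z(S_k)$. Since $S'\subseteq S_k$, this set
has diameter less than $D$ by~\ref{close}.
\end{proof}

\begin{example}[the integers]
Let $V=\Z$, with the action of the infinite dihedral group. For $D=2$ we have
$Z(\{0,2\})=Z(\{0,1,2\})=\{1\}$, and $\rho_2$ flattens the triangle $\{0,1,2\}$
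onto its two short edges. For $D=3$ we have $Z(\{0,3\})=\{1,2\}$. The
reflection that preserves $\{0,3\}$ swaps these two centers, which is why we
average over all centers instead of choosing one.
\end{example}

\section{Vietoris--Rips complexes}
\label{RIPS}

We now compose the retractions of the previous section to obtain a criterion
for $\rips_t(V)$ to be a universal space, and then check the criterion for
asymptotically CAT(0) groups.

\begin{proposition}
\label{criterion}
Let $V=G\cdot x_0$ be a metric space with a transitive isometric action of $G$
satisfying \eqref{proper}, and let $t\ge0$. Suppose that $V$ satisfies the
Strong Link Criterion at every scale $D>t$. Then $\rips_t(V)$, barycentrically
subdivided, is a finite model for $\Eu{G}$.
\end{proposition}

\begin{proof}
By \eqref{proper}, balls in $V$ are finite, and so are the stabilizers of
finite nonempty subsets of $V$. An element preserving a chain
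$S_0\subsetneq\dots\subsetneq S_k$ preserves each $S_i$, since their
cardinalities differ. Every chain in $\rips_t(V)$ has a translate with
$x_0\in S_k$, and this translate consists of subsets of the closed ball of
radius $t$ about $x_0$. Hence $\rips_t(V)$ is a finite $G$-CW complex with
finite stabilizers.

Every distance in $V$ is a distance from $x_0$, so only finitely many of them
lie below any given bound. Put $D_0=t$, and list the distances greater than $t$
as a finite or infinite sequence $D_1<D_2<\cdots$. Then
$\rips_{<D_n}(V)=\rips_{D_{n-1}}(V)$ for $n\ge1$, and
Proposition~\ref{one-step} gives equivariant retractions
\[
\rho_{D_1}\circ\dots\circ\rho_{D_n}\colon
\rips_{D_n}(V)\longrightarrow\rips_t(V),
\]
starting with the identity for $n=0$. Each extends the previous one, and every
simplex lies in some $\rips_{D_n}(V)$. Together they define an equivariant
retraction
\[
\rho\colon\rips_\infty(V)\longrightarrow\rips_t(V).
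\]

Let $H\le G$ be finite. The point $c=b(H\cdot x_0)$ of $\rips_\infty(V)$ is
fixed by $H$. So $\rho(c)$ lies in $\rips_t(V)^H$, and
\[
(p,\tau)\longmapsto\rho\bigl((1-\tau)p+\tau c\bigr),
\qquad 0\le\tau\le1,
\]
contracts $\rips_t(V)^H$ to this point.
\end{proof}

\begin{theorem}
\label{main-precise}
Suppose that $G$ acts properly and cocompactly by isometries on an
asymptotically CAT(0) geodesic space $X$. Let $x_0$ be any point of $X$, and
give $G\cdot x_0$ the restricted metric. Then there is a $t_0$ such that
$\rips_t(G\cdot x_0)$ is a finite model for $\Eu{G}$ for every real $t\ge t_0$.
\end{theorem}

\begin{proof}
Put $V=G\cdot x_0$. By cocompactness there is an $r$ such that every point of
$X$ is at distance at most $r$ from a point of $V$. With $\sigma$ as in
Definition~\ref{asymp}, choose $t_0\ge0$ so that
\begin{equation}
\label{threshold}
\tfrac{\sqrt3}{2}D+\sigma(D)+r<D
\qquad\text{for all }D>t_0.
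\end{equation}
By \eqref{proper} and Proposition~\ref{criterion}, it is enough to verify the
Strong Link Criterion at each scale $D>t_0$.

Let $x,y\in V$ with $d(x,y)=D$. Fix a geodesic from $x$ to $y$, let $m$ be its
midpoint, and pick $z\in V$ with $d(m,z)\le r$. Suppose that $w\in V$ is at
distance at most $D$ from both $x$ and $y$. Complete the geodesic to a triangle
$\Delta$ with third vertex $w$, so that $d(\Delta)=D$. The euclidean formula for
the length of a median gives
\[
d(\overline{w},\overline{m})^2
=\tfrac12d(w,x)^2+\tfrac12d(w,y)^2-\tfrac14D^2
\le\tfrac34D^2.
\]
Therefore $d(w,z)\le d(w,m)+r\le\frac{\sqrt3}{2}D+\sigma(D)+r<D$, which is
\eqref{SLC}.
\end{proof}

This proves Theorem~\ref{main-intro}. We close with the bound in the hyperbolic
case and with a limitation of the method.

\begin{example}[hyperbolic groups]
Let $X$ be a Cayley graph of a hyperbolic group $G$. Then
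Definition~\ref{asymp} holds with $\sigma$ equal to a thinness constant
$\delta$; see \cite[Example~3.6]{VZ}. Taking $r=1/2$ in \eqref{threshold}, we
find that $\rips_t(G)$ is a finite model for $\Eu{G}$ for all
$t\ge(2\delta+1)/(2-\sqrt3)$. This is the threshold found in \cite{VZ}.
\end{example}

\begin{question}
Varisco and Zaremsky ask whether the orbit metric in
Theorem~\ref{main-precise} can be replaced by a word metric
\cite[Question~3.8]{VZ}. Proposition~\ref{criterion} does not decide this, even
for $\Z^2$ with its standard generators. There the points $x=(0,0)$ and
$y=(2k,2k)$ are at distance $D=4k$. The points $(-k,3k)$ and $(3k,-k)$ are at
distance $D$ from both $x$ and $y$, and at distance $2D$ from each other, so
\eqref{SLC} fails. Nevertheless $\rips_t(\Z^n)$ is contractible for large $t$
\cite{V,Z2}. Is there a similarly explicit retraction in that case, equivariant
under all isometries of $\Z^n$?
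\end{question}

\begin{thebibliography}{DMS}

\bibitem[A]{A}
H.~Abels, \emph{A universal proper $G$-space},
Math. Z. \textbf{159} (1978), 143--158.

\bibitem[BP]{BP}
J.-D. Boissonnat and S.~Pritam,
\emph{Edge collapse and persistence of flag complexes},
36th International Symposium on Computational Geometry (SoCG 2020),
LIPIcs, vol.~164, 2020.

\bibitem[BH]{BH}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss., vol.~319, Springer, 1999.

\bibitem[DMS]{DMS}
M.~G. Durham, Y.~Minsky, and A.~Sisto,
\emph{Asymptotically CAT(0) spaces, $\mathcal{Z}$-structures, and the
Farrell--Jones Conjecture}, arXiv:2504.17048.

\bibitem[HOP]{HOP}
S.~Hensel, D.~Osajda, and P.~Przytycki,
\emph{Realisation and dismantlability},
Geom. Topol. \textbf{18} (2014), 2079--2126.

\bibitem[K]{K}
A.~Kar, \emph{Asymptotically CAT(0) groups},
Publ. Mat. \textbf{55} (2011), 67--91.

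\bibitem[L]{L}
W.~L\"uck, \emph{Survey on classifying spaces for families of subgroups},
Infinite groups: geometric, combinatorial and dynamical aspects,
Progr. Math., vol.~248, Birkh\"auser, 2005, 269--322.

\bibitem[MS]{MS}
D.~Meintrup and T.~Schick,
\emph{A model for the universal space for proper actions of a hyperbolic
group}, New York J. Math. \textbf{8} (2002), 1--7.

\bibitem[O]{O}
P.~Ontaneda, \emph{Cocompact CAT(0) spaces are almost geodesically complete},
Topology \textbf{44} (2005), 47--62.

\bibitem[VZ]{VZ}
M.~Varisco and M.~C.~B. Zaremsky,
\emph{Equivariant Morse theory on Vietoris--Rips complexes and universal spaces
for proper actions}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1724--1739;
arXiv:1909.04487.

\bibitem[V]{V}
\v{Z}.~Virk,
\emph{Contractibility of the Rips complexes of integer lattices via local
domination}, arXiv:2405.09134.

\bibitem[Z1]{Z1}
M.~C.~B. Zaremsky,
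\emph{Bestvina--Brady discrete Morse theory and Vietoris--Rips complexes},
Amer. J. Math. \textbf{144} (2022), 1177--1200; arXiv:1812.10976.

\bibitem[Z2]{Z2}
M.~C.~B. Zaremsky,
\emph{Contractible Vietoris--Rips complexes of $\mathbb{Z}^n$},
arXiv:2410.11993.

\end{thebibliography}

\end{document}
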